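# Thermodynamics of interacting machines on arbitrary networks: a sharp efficiency threshold for collective advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether any network of interacting two-state machines, coupled to baths at temperatures $T_1<T_2$, can deliver more power per unit at a given efficiency than one optimally tuned machine. For Arrhenius rates the answer changes at the efficiency $1-2T_1/T_2$. If $T_2\le 2T_1$, the single machine bounds the entire power–efficiency frontier of every topology, at any size and interaction strength. If $T_2>2T_1$ and the activation energy is large, the same bound holds above the threshold efficiency. Below the threshold it fails by a factor exponential in the activation energy. One hub attached to half of a complete graph produces this gain, although the complete graph alone never beats the single machine.

## I. Introduction

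Stochastic thermodynamics [1] limits the power that an engine can deliver at a given efficiency [2,3]. Collective effects and degeneracy have been proposed as ways to improve this trade-off [4,5].

A standard test case is a set of two-state machines driven by two baths and a nonconservative force [6,7]. Vroylandt, Esposito and Verley [7] showed that all-to-all interactions can greatly increase the power at fixed individual energy. Mamede, Proesmans and Fiore [8] compared all-to-all, star, homogeneous and heterogeneous structures, the last two by simulation. They found that topology matters at small individual energies and much less at large ones. Related work treats ordered phases [9] and Pareto fronts of specific models [10]. For equal bath couplings the steady state has a Gibbs form [11]. Oliveira *et al.* [12] recently used this to compare three coupling patterns and to find the maximum power of the mean-field ferromagnet.

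These studies examine selected networks. They leave open which network is best, and whether interactions can achieve more than a retuning of independent units. The general trade-off of Ref. [2] does not decide this, because its prefactor depends on the activity of the system.

Here we optimize over all topologies, arbitrarily far from equilibrium. We allow unequal bath couplings, for which the steady state is not known. We obtain an attained upper bound and an explicit network that exceeds it by an unbounded factor. In the limit of large activation energy, the two results meet at the same efficiency.

Section II defines the model, and Sec. III introduces the topologies and states the results. Section IV treats the single machine and all-to-all interactions. Section V proves the two theorems, using estimates derived in the Appendix. Section VI concludes.

## II. Model and thermodynamics

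There are $N$ units with states $\sigma_i\in\{0,1\}$ (empty or occupied) and energy $E(\sigma)$. Let $e=(\sigma,\sigma')$ denote a pair of configurations in which $\sigma'$ has one additional occupied unit. Define its *gap* by $g_e=E(\sigma')-E(\sigma)+F$, where $F$ is the driving force. The rates of Refs. [7,8] for filling ($+$) and emptying ($-$) are

$$
\omega^{(2)}_\pm=\Gamma_2e^{\mp\beta_2g_e/2},\qquad 
\omega^{(1)}_\pm=\Gamma_1e^{\mp\beta_1(g_e-2F)/2}. \tag{1}
$$

Bath 1 is cold, bath 2 is hot, $\beta_\nu=1/T_\nu$, and $\Gamma_\nu=\Gamma e^{-\beta_\nu E_a/2}$ with activation energy $E_a$. We write

$$
\tau=T_1/T_2,\qquad \eta_c=1-\tau,\qquad r=\Gamma_2/\Gamma_1=e^{(\beta_1-\beta_2)E_a/2}.
$$

The steady state $p$ is unique and positive. Let $J^{(2)}_e$ be the net filling current due to the hot bath, and $J^{(1)}_e$ the net emptying current due to the cold bath. Their sums over $e$ have a common value $J$. The heats absorbed per unit time and the output power are

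$$
Q_2=\sum_e g_eJ_e^{(2)},\qquad Q_1=-\sum_e(g_e-2F)J_e^{(1)},\qquad P=Q_1+Q_2=2FJ. \tag{2}
$$

The system is an engine when $P>0$, with efficiency $P/Q_2$. Exchanging empty and occupied states reverses $F$, so we take $F>0$.

We use the hyperbolic form of the currents, as in Refs. [12,13]. Set $w_e=\sqrt{p(\sigma)p(\sigma')}$ and $\theta_e=\frac12\ln[p(\sigma)/p(\sigma')]$, and define $a_{1e},a_{2e}$ by

$$
g_e=2T_2(\theta_e-a_{2e}),\qquad g_e-2F=2T_1(\theta_e+a_{1e}). \tag{3}
$$

Then $J_e^{(\nu)}=2w_e\Gamma_\nu\sinh a_{\nu e}$. Two identities hold for every $E(\sigma)$:

$$
\sum_e2w_e\cosh\theta_e=N,\qquad 
\sum_ew_e\theta_e\left(\Gamma_2\sinh a_{2e}-\Gamma_1\sinh a_{1e}\right)=0. \tag{4}
$$

The first holds because each configuration belongs to $N$ pairs. The second expresses the stationarity of the mean of $\ln p(\sigma)$.

## III. Lattice topologies and main results

On a graph, the energy of Ref. [8] is

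$$
E(\sigma)=\epsilon\sum_i\sigma_i+v\sum_{\langle ij\rangle}\left(1-\delta_{\sigma_i\sigma_j}\right), \tag{5}
$$

where $v$ is proportional to the interaction strength $V$ divided by the mean degree. A unit with $k_i$ neighbors, $n_i$ of them occupied, has gap $\epsilon+F+v(k_i-2n_i)$.

Our benchmark is $P_1(\eta)$, the largest power of a single machine with efficiency at least $\eta$. It is optimized over $\epsilon$ and $F$ at fixed $T_\nu$ and $\Gamma_\nu$. The first result covers every graph, and also weighted and many-body interactions.

**Theorem 1.** Let $0\le\eta<\eta_c$, and assume one of the following:

- (a) $\tau\ge1/2$;
- (b) $r\le1$;
- (c) $r>1$ and $\eta\ge 1-2\tau+3\tau/(3+\ln r)$.

Then every engine with efficiency at least $\eta$ satisfies

$$
P\le N P_1(\eta), \tag{6}
$$

for arbitrary $N$, $F$ and $E(\sigma)$. The bound is attained, and only by identical noninteracting units.

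The second result concerns the graph $H_M$, with $N=2M+1$ vertices. It consists of a complete graph on two sets $A$ and $B$ of $M$ vertices each, together with a hub joined to the vertices of $B$ only.

**Theorem 2.** Fix $\tau<1/2$ and $0\le\eta<1-2\tau$. For every sufficiently large $r$ there are $M$, $\epsilon$, $F$ and $v<0$ such that model (5) on $H_M$ has efficiency at least $\eta$ and

$$
P\ge c\,r^{\gamma}\,NP_1(\eta),\qquad \gamma=\frac{\tau}{5}\,\frac{1-\eta-2\tau}{1-\eta-\tau}>0. \tag{7}
$$

The constant $c>0$ depends only on $\tau$ and $\eta$.

Let $\mathcal A(\eta)$ be the supremum of $P/[NP_1(\eta)]$ over all graphs and parameters giving efficiency at least $\eta$. Together, the theorems give

$$
\lim_{E_a\to\infty}\mathcal A(\eta)=
\begin{cases}1,&\eta>1-2T_1/T_2,\\[2pt] \infty,&\eta<1-2T_1/T_2.\end{cases} \tag{8}
$$

In particular, some activation energy permits a collective advantage if and only if $T_2>2T_1$.

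## IV. Minimal models: one machine and all-to-all interactions

### A. The single machine

For $N=1$ there is one pair, and stationarity means $\Gamma_1\sinh a_1=\Gamma_2\sinh a_2\equiv y$. Given $a_2>0$, this fixes $a_1>0$. We define $\theta>0$ and $\zeta$ by

$$
(1-\zeta)\coth\theta=\tanh a_2+\zeta\tanh a_1,\qquad 
(1-\zeta)(\theta-\coth\theta)=a_2+\zeta a_1. \tag{9}
$$

The first equation gives

$$
\zeta=\frac{\coth\theta-\tanh a_2}{\coth\theta+\tanh a_1}\in(0,1).
$$

The second then becomes

$$
\theta-\left[1+\frac{a_1+a_2}{\tanh a_1+\tanh a_2}\right]\coth\theta
=\frac{a_2\tanh a_1-a_1\tanh a_2}{\tanh a_1+\tanh a_2}.
$$

The left side increases from $-\infty$ to $\infty$ with $\theta$. The solution is therefore unique and continuous in $a_2$, and Eq. (9) shows that $\theta>a_2$.

Equation (3) now specifies a machine. Its heat intake, efficiency and power are

$$
Q^*=\frac{2T_2(\theta-a_2)\,y}{\cosh\theta},\qquad 
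\eta^*=1-\tau\,\frac{\theta+a_1}{\theta-a_2},\qquad P^*=\eta^*Q^*. \tag{10}
$$

As $a_2\to0$, $\theta$ tends to the root of $\theta=2\coth\theta$, so $\zeta\to1$ and $\eta^*\to\eta_c$. As $a_2\to\infty$, $\zeta\to0$. Let $\bar a$ be the smallest $a_2$ with $\zeta=\tau$, and let $\bar\eta$ be the corresponding efficiency.

For a prescribed $\eta\in[0,\eta_c)$ we choose a *reference machine* as follows. If $\eta\ge\bar\eta$, continuity provides an $a_2\in(0,\bar a]$ with $\eta^*=\eta$. Otherwise we take $a_2=\bar a$. In both cases

$$
\zeta\ge\tau,\qquad \eta^*\ge\eta,\qquad \mu\equiv1-\tau/\zeta\ge0,\qquad \eta^*=\eta\ \text{ whenever }\mu>0. \tag{11}
$$

Under the hypotheses of Theorem 1 we will find $P^*=P_1(\eta)$, so Eqs. (9) and (10) parametrize the optimal frontier. For $r=1$ and $\zeta=\tau$ they reduce to the mean-field optimum of Ref. [12], Eqs. (58)–(60). Theorem 1 shows that no other topology exceeds that value.

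### B. All-to-all interactions

**Proposition.** For model (5) on a complete graph, Eq. (6) holds for all $\tau$, $r$ and $\eta$.

*Proof.* The occupation number is a birth–death chain, and $p$ is invariant under permutations. Hence $J_e^{(1)}=J_e^{(2)}=[p(\sigma)+p(\sigma')]\,j(g_e)$, where

$$
j(g)=\frac{\Gamma_1\Gamma_2\sinh\{[\beta_1(g-2F)-\beta_2g]/2\}}{\Gamma_1\cosh[\beta_1(g-2F)/2]+\Gamma_2\cosh(\beta_2g/2)}
$$

is the current of one machine. Thus $J=N\langle j\rangle$ and $Q_2=N\langle gj\rangle$, for a probability distribution of gaps.

The function $j$ has the sign of $g-g_{\rm rev}$, where $g_{\rm rev}=2F/\eta_c$. It is log-concave for $g>g_{\rm rev}$, since its numerator is log-concave and its denominator is log-convex. For an engine $\langle j\rangle>0$, so $\bar g=\langle gj\rangle/\langle j\rangle$ exceeds $g_{\rm rev}$. The efficiency is $2F/\bar g$. Put $\lambda=j'(\bar g)/j(\bar g)$.

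If $\lambda\le0$, the maximum of $j$ lies in $(g_{\rm rev},\bar g]$. If $\lambda>0$, then

$$
j(g)\,[1-\lambda(g-\bar g)]\le j(\bar g)\quad\text{for all } g.
$$

For $g\le g_{\rm rev}$ the left side is nonpositive. For $g>g_{\rm rev}$ the inequality follows from $j(g)\le j(\bar g)e^{\lambda(g-\bar g)}$ and $e^x(1-x)\le1$. Averaging gives $\langle j\rangle\le j(\bar g)$.

In either case, one machine with the same $F$ and a gap at most $\bar g$ matches or exceeds both the efficiency and the power per unit. ∎

## V. Beyond the minimal models: arbitrary topologies

### A. The upper bound

We prove Theorem 1. Symbols without the index $e$ refer to the reference machine. Define

$$
\kappa_\nu=\frac{a_\nu+\tanh a_\nu}{\theta}>0 .
$$

Adding the two equations (9) gives

$$
\kappa_2+\zeta\kappa_1=1-\zeta. \tag{12}
$$

**Step 1: both $\kappa_\nu$ are at most 1.** Equation (12) gives $\kappa_2<1$, and it gives $\kappa_1<1$ whenever $\zeta\ge1/2$. This covers case (a). In case (b), $a_1\le a_2$, so $\kappa_1\le\kappa_2$.

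In case (c), suppose that $\kappa_1>1$. Then $\zeta<1/2$ and $\theta<1+a_1$. The first equation of (9) yields

$$
\tanh a_2>\tfrac12(1-\tanh a_1)>\tfrac12e^{-2a_1}.
$$

Since $\frac12e^{a_1}>\sinh a_1=r\sinh a_2>r\tanh a_2$, we obtain $3a_1>\ln r$. By Eq. (10),

$$
1-\eta^*>\tau\left(1+\frac{a_1}{\theta}\right)>\tau\left(2-\frac1{1+a_1}\right)>2\tau-\frac{3\tau}{3+\ln r}.
$$

This contradicts (c), because $\eta^*\ge\eta$.

**Step 2: reduction to one variable.** Consider

$$
Y=\beta_2Q_2+\zeta\beta_1Q_1=\zeta\beta_1(P-\mu Q_2).
$$

Equations (2) and (3) give

$$
\frac Y4=\sum_ew_e\left[\Gamma_2(\theta_e-a_{2e})\sinh a_{2e}-\zeta\Gamma_1(\theta_e+a_{1e})\sinh a_{1e}\right].
$$

Subtracting $1-\kappa_2$ times the second identity in (4), and using Eq. (12), we find

$$
\frac Y4=\sum_ew_e\left[\Gamma_2(\kappa_2\theta_e-a_{2e})\sinh a_{2e}+\zeta\Gamma_1(\kappa_1\theta_e-a_{1e})\sinh a_{1e}\right]. \tag{13}
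$$

Introduce the even function $\chi(x)=\max_a\,(x-a)\sinh a$. Its unique maximizer solves $a+\tanh a=x$. At that point,

$$
\chi=\frac{\sinh^2a}{\cosh a},\qquad \chi'=\sinh a,\qquad 
\chi''-\chi=\frac1{\cosh a\,(1+\cosh^2a)}. \tag{14}
$$

Equation (13) implies

$$
Y\le4\sum_ew_eX(\theta_e),\qquad X(s)=\Gamma_2\,\chi(\kappa_2s)+\zeta\Gamma_1\,\chi(\kappa_1s). \tag{15}
$$

**Step 3: $X(s)/\cosh s$ is maximal exactly at $s=\pm\theta$.** Its derivative has the sign of $W(s)=X'(s)\cosh s-X(s)\sinh s$. Equations (12) and (14) give

$$
X(\theta)=y(\tanh a_2+\zeta\tanh a_1),\qquad X'(\theta)=y(1-\zeta).
$$

Thus $W(\theta)=0$ by Eq. (9). Also $W(0)=0$ and $W'=(X''-X)\cosh s$.

The function $X''-X$ is a positive combination of the two terms

$$
\kappa_\nu^2\,(\chi''-\chi)(\kappa_\nu s)-(1-\kappa_\nu^2)\,\chi(\kappa_\nu s).
$$

Each is strictly decreasing for $s>0$, by Eq. (14) and Step 1. By Rolle's theorem $W'$ has a zero in $(0,\theta)$. It is therefore positive before that zero and negative after it. Hence $W>0$ on $(0,\theta)$ and $W<0$ beyond $\theta$, as required.

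**Step 4: conclusion.** Equation (15) and the first identity in (4) now give $Y\le2NX(\theta)/\cosh\theta$. The reference machine attains this bound with $N=1$. Therefore

$$
P-\mu Q_2\le N(P^*-\mu Q^*). \tag{16}
$$

The right side is positive, so $\eta^*>\mu$. If $\mu=0$, then $P\le NP^*$. If $\mu>0$, then $\eta^*=\eta$ and $Q_2\le P/\eta$. This gives $P(1-\mu/\eta)\le NP^*(1-\mu/\eta)$, and again $P\le NP^*$. Taking $N=1$ shows that $P^*=P_1(\eta)$.

Equality requires $(\theta_e,a_{1e},a_{2e})=\pm(\theta,a_1,a_2)$ for every pair. By Eq. (3) the minus sign would reverse $F$, so it is excluded. All gaps are then equal, which means that the units are identical and do not interact. ∎

Apart from the equality case, the proof never uses that $F$ is the same for all pairs. With $P=Q_1+Q_2$, Eq. (6) therefore also covers site-dependent forces and bath-dependent interactions.

### B. A hub that breaks the bound

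The idea behind Theorem 2 is as follows. Repulsive interactions hold the total occupation of $A\cup B$ near a value $m$. The hub stays empty and lowers the gap of the $B$ units, which then exchange energy rapidly with the hot bath. Their flips move the gap of the $A$ units between two values. An $A$ unit is filled by the hot bath at the smaller gap and emptied by the cold bath at the larger one. A single machine must use one gap for both steps.

Use units with $T_2=\Gamma_2=1$, and set

$$
\alpha=\frac{1-\eta-\tau}{\tau}\in\left(1,\frac1\tau\right),\qquad L=r^{\tau/5},\qquad \Omega=(rL)^{1/\alpha}\ge L^5,\qquad g_0=2\ln\Omega .
$$

Choose the parameters

$$
\begin{gathered}
m=\lceil L^3\rceil,\qquad M=\lceil\Omega^2L^{-6}\rceil\ge L^4,\qquad v=-K,\qquad K=4\ln L,\\
2F=\eta g_0+1,\qquad \epsilon=g_0-F+K(2M-1-2m).
\end{gathered} \tag{17}
$$

The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ refer to $r\to\infty$, with constants depending only on $\tau$ and $\eta$. The Appendix proves that

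$$
J\gtrsim\Omega L^{-5},\qquad Q_2\le[g_0+o(1)]\,J. \tag{18}
$$

For large $r$ it follows that

$$
\frac P{Q_2}\ge\frac{\eta g_0+1}{g_0+o(1)}\ge\eta,\qquad 
\frac PN\gtrsim(\eta g_0+1)\frac L\Omega. \tag{19}
$$

It remains to bound $P_1(\eta)$. Consider any single engine with gap $g$, current $j>0$ and force $F'$. Its efficiency is at least $\eta$ when $2F'=\eta g+s$ with $s\ge0$.

The hot current is positive, so $j\le e^{-g/2}$ and the occupation probability is at most $e^{-g}$. The cold emptying rate then gives

$$
j\le r^{-1}e^{-g+(g-2F')/2\tau}=r^{-1}e^{(\alpha-1)g/2-s/2\tau}.
$$

The geometric mean of these two bounds on $j$, with weights $1-1/\alpha$ and $1/\alpha$, is

$$
j\le r^{-1/\alpha}e^{-s/(2\tau\alpha)}.
$$

Hence $sj\lesssim r^{-1/\alpha}$, and $gj\le g_0r^{-1/\alpha}$ for $g\le g_0$. For $g>g_0\ge2$ we likewise have $gj\le ge^{-g/2}\le g_0/\Omega\le g_0r^{-1/\alpha}$. The power is $(\eta g+s)j$, so

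$$
P_1(\eta)\lesssim(\eta g_0+1)\,r^{-1/\alpha}.
$$

Dividing Eq. (19) by this bound gives $P/[NP_1(\eta)]\gtrsim L^{1-1/\alpha}=r^\gamma$. This proves Theorem 2. ∎

By the Proposition, deleting the hub removes the advantage, however the parameters are retuned. This sensitivity to one vertex occurs at vanishing density, $m/N\to0$, and large $\epsilon$. The insensitivity to topology reported in Ref. [8] at large $\epsilon$ thus does not extend to the regime where $|V|$ grows along with $\epsilon$.

## VI. Conclusions

We have determined the optimal topology whenever $T_2\le2T_1$ or $E_a\le0$, and at high efficiency in the remaining cases. In these regimes independent units are optimal, and interactions at any finite size strictly lower the best attainable power. Below the efficiency $1-2T_1/T_2$, a single hub can produce a gain exponential in the activation energy.

Three questions remain open.

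1. We have not optimized the exponent $\gamma$.
2. Theorem 2 uses $v<0$. We do not know whether $v>0$ can give an advantage below the threshold.
3. At finite $r$ the two theorems leave a gap. For the parameters $\beta_1=10$, $\beta_2=1$, $E_a=2$ of Ref. [8], condition (c) settles $0.825\le\eta<\eta_c=0.9$, but not lower efficiencies.

## Appendix: Steady state of the hub graph

We prove Eq. (18). Let $n_A$ and $n_B$ be the occupations of the two sets, and $h$ that of the hub. Call $x=n_A+n_B-m$ the *level*. A flip between levels $x$ and $x+1$ belongs to *step* $x$.

By Eq. (17), every gap has the form $g_0+\ell K$. In step $x$,

$$
\ell_A=2x,\qquad \ell_B=2x-1+2h .
$$

For the hub, $\ell=M-1-2m+2n_B$, which lies in $[M/2,3M]$ for large $r$. With $c_0=e^{-1/(2\tau)}$, the rates (1) become

$$
\begin{aligned}
\omega_+^{(2)}&=\Omega^{-1}L^{-2\ell},&\qquad \omega_-^{(2)}&=\Omega L^{2\ell},\\
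\omega_+^{(1)}&=c_0^{-1}\Omega^{-1}L^{-1-(10+2\ell)/\tau},& \omega_-^{(1)}&=c_0\Omega L^{1+2\ell/\tau}.
\end{aligned}
$$

Since $\tau<1/2$,

$$
\omega^{(1)}_-\le\omega^{(2)}_-\quad(\ell\le-1),\qquad 
\omega^{(1)}_+\lesssim L^{-15}\omega^{(2)}_+\quad(\ell\ge-3). \tag{A1}
$$

Throughout we use that the stationary flux into a set of configurations equals the flux out of it.

### 1. The hub is empty

The hub fills at a rate at most $L^{-M}$ and empties at a rate at least 1. Both the probability of $h=1$ and the flux of hub flips in either direction are therefore at most $L^{-M}$. This is negligible even after multiplication by any fixed power of $L$. Note that $M$ and $\Omega$ are bounded by such powers.

### 2. The level is concentrated at zero

Let $\pi_x$ be the probability of level $x$ together with $h=0$. Let $\Phi_x$ be the total flux in either direction across step $x$. Constants below are uniform in $x$.

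For $x\ge0$, the total rate of moving up from level $x$ is $\lesssim M\Omega^{-1}L^{2-4x}\lesssim\Omega L^{-4-4x}$. The rate of moving down from level $x+1$ is at least $m\Omega L^{4x-2}\ge\Omega L^{1+4x}$. Hence

$$
\Phi_x\lesssim\Omega L^{-4-4x},\qquad \pi_{x+1}\lesssim L^{-5-8x}.
$$

For $x\le-1$, at most $m$ units of $A\cup B$ are occupied at level $x+1$. By (A1), the rate of moving down is $\lesssim\Omega L^{3+4x}$ if $h=0$, and $\lesssim\Omega L^{5+4x}$ if $h=1$. Thus

$$
\Phi_x\lesssim\Omega L^{3+4x}\left(\pi_{x+1}+L^{2-M}\right).
$$

At level $x$ with $h=0$, at least $M/2$ units of $B$ are empty. The rate of moving up is therefore $\gtrsim\Omega L^{-4-4x}$, which gives $\pi_x\lesssim L^{7+8x}\le L^{-1}$. Substituting this back gives $\Phi_x\lesssim\Omega L^{2+4x}$ for $x\le-2$.

Summing the geometric tails, we obtain

$$
\pi_0\to1,\qquad \Phi_{-1}+\Phi_0\lesssim\Omega L^{-1},\qquad \sum_{x\ne-1,0}|x|\,\Phi_x\lesssim\Omega L^{-6}. \tag{A2}
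$$

### 3. The useful flux is large

Let $C$ be the flux of cold emptying events in steps $-1$ and $0$ with $h=0$. We show that $C\gtrsim\Omega L^{-5}$.

Let $[x,n]$ denote the configurations with level $x$, $n_A=n$ and $h=0$. Let $q$ be the total probability of the sets $[0,n]$ with $n\ge1$.

For $n\ge1$, filling a $B$ unit leads from $[0,n]$ to $[1,n]$ at a rate $\gtrsim\Omega L^{-4}$. The total exit rate from $[1,n]$ is $\lesssim n\Omega L$. Of this, $c_0n\Omega L$ is cold emptying of $A$ units. A fixed fraction of the exits therefore contributes to $C$, and

$$
C\gtrsim q\,\Omega L^{-4}. \tag{A3}
$$

If $q\ge1/3$, the claim follows. Otherwise, by (A2), $[0,0]$ has probability at least $1/2$ for large $r$. It feeds $[-1,0]$ at a rate at least $m\Omega L^{-6}\ge\Omega L^{-3}$. The exit rate from $[-1,0]$ is $\lesssim\Omega$, so that set has probability $\gtrsim L^{-3}$.

From $[-1,0]$, the $A$ units fill at a total rate at least $M\Omega^{-1}L^4\ge\Omega L^{-2}$. The flux from $n_A=0$ to $n_A=1$ is thus $\gtrsim\Omega L^{-5}$. An equal flux returns from $n_A=1$ to $n_A=0$, and it has three parts:

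- Step $0$ with $h=0$ contributes at most $C[1+1/(c_0L)]$.
- Step $-1$ with $h=0$ contributes at most $2q\Omega L^{-4}$, which is $\lesssim C$ by (A3).
- All other events contribute $O(\Omega L^{-6})$, by (A2) and part 1.

Hence $\Omega L^{-5}\lesssim C+\Omega L^{-6}$, which proves the claim.

### 4. Power and heat

Each event counted in $C$ has $\ell\le0$, so it releases at most $g_0-2F$ to the cold bath. The remaining cold events are of three kinds:

- Flips in steps $x\ne-1,0$ exchange heat $O(|x|\ln L)$ each, and their flux is bounded by (A2).
- Filling events in steps $-1$ and $0$ have flux $\lesssim\Omega L^{-16}$, by (A1) and (A2).
- Hub flips, and emptying events in steps $-1$ and $0$ with $h=1$, are negligible by part 1.

Consequently,

$$
J=C+O(\Omega L^{-6}),\qquad -Q_1\le(g_0-2F)\,C+O(\Omega L^{-6}\ln L).
$$

The first relation and part 3 give $J\gtrsim\Omega L^{-5}$. Since $g_0=O(\ln L)$, the two relations then give

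$$
Q_2=2FJ-Q_1\le\left[g_0+O(L^{-1}\ln L)\right]J.
$$

This is Eq. (18). ∎

## References

[1] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[2] N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).

[3] R. S. Whitney, Phys. Rev. Lett. **112**, 130601 (2014).

[4] H. Tajima and K. Funo, Phys. Rev. Lett. **127**, 190604 (2021).

[5] S. Liang, Y.-H. Ma, D. M. Busiello and P. De Los Rios, Phys. Rev. Lett. **134**, 027101 (2025).

[6] B. Cleuren and C. Van den Broeck, Europhys. Lett. **54**, 1 (2001).

[7] H. Vroylandt, M. Esposito and G. Verley, EPL **120**, 30009 (2017).

[8] I. N. Mamede, K. Proesmans and C. E. Fiore, Phys. Rev. Research **5**, 043278 (2023); arXiv:2308.02255.

[9] F. S. Filho, G. A. L. Forão, D. M. Busiello, B. Cleuren and C. E. Fiore, Phys. Rev. Research **5**, 043067 (2023).

[10] G. A. L. Forão, J. Berx and C. E. Fiore, arXiv:2504.21717.

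[11] I. N. Mamede, C. E. Fiore, G. A. L. Forão, K. Proesmans and A. P. Vieira, arXiv:2511.02127.

[12] I. V. G. Oliveira, F. S. Filho, B. Cleuren and C. E. Fiore, arXiv:2612.33672.

[13] R. Nagayama, K. Yoshimura and S. Ito, arXiv:2412.20690.
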